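\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{cond}{Condition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Super-adiabatic projections on fibre bundles\\ without recursion}
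\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lampart and Teufel on almost-invariant subspaces for Schr\"odinger operators $H=-\Delta_{g_\eps}+V+\eps H_1$ in the adiabatic limit of a fibre bundle. The order-by-order construction is replaced by a single integral of the exact evolution against a filter function. The estimates rest on Taylor's and Duhamel's formulas, and one projection works for all orders in $\eps$. We also show that the hypothesis on $H_1$ must be understood as a bound on its coefficients, as in the original proof, since the theorem is false otherwise.
\end{abstract}

\tableofcontents

\section{Introduction}

When the fibres of a Riemannian fibre bundle are small compared to the base, the eigenspaces of the fibre-wise Hamiltonian almost decouple. This mechanism underlies the theory of quantum waveguides~\cite{DE,HLT}, of constrained quantum systems~\cite{WT} and of the Born--Oppenheimer approximation~\cite{MS02,PST}. Lampart and Teufel~\cite{LT} proved that the decoupling holds to every order, for general bundles of bounded geometry whose fibres may have a boundary.

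The purpose of this paper is to prove their theorem without constructing an asymptotic expansion of the decoupled subspace. Apart from the standard charts of bounded geometry, the proof uses only textbook facts on Sobolev spaces, elliptic regularity and self-adjoint operators. Earlier work is discussed at the end of Section~\ref{sect:main}.

Let $\pi\colon M\to B$ be a fibre bundle with compact fibre $F$, possibly with boundary, and let $g=g_F+\pi^*g_B$ be a Riemannian submersion metric. Put $g_\eps=g_F+\eps^{-2}\pi^*g_B$. Its Laplacian splits as $\Delta_{g_\eps}=\Delta_F+\eps^2\Delta_h$ into a vertical and a horizontal part. On $\Hs:=L^2(M,g)$ we consider
\[
H:=-\Delta_{g_\eps}+V+\eps H_1=-\eps^2\Delta_h+\eps H_1+H_F\,,\qquad H_F:=-\Delta_F+V\,,
\]
with Dirichlet conditions. Here $V$ is a potential and $H_1$ a differential operator of order at most two, and both may depend on $\eps$. Let $H_F(x)$ be the Dirichlet realisation of $H_F$ on the fibre $F_x$. We fix an eigenband $\lambda(x)\in\sigma(H_F(x))$ and write $P_0$ for the operator on $\Hs$ that projects onto $\ker(H_F(x)-\lambda(x))$ in each fibre. The band is assumed to be isolated.

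\begin{cond}\label{cond:gap}
There are $\delta>0$ and bounded continuous functions $f_\pm$ on $B$ such that, for all $x\in B$ and uniformly in $\eps$,
\[
\dist\big(f_\pm(x),\sigma(H_F(x))\big)\geq\delta\,,\qquad
[f_-(x),f_+(x)]\cap\sigma(H_F(x))=\{\lambda(x)\}\,.
\]
\end{cond}

The idea of the proof is most easily explained for a product $M=B\times F$. Put
\[
K:=H_F-\lambda\,,\qquad H_B:=-\eps^2\Delta_B+\lambda\,,
\]
and let $E$ be a low-energy spectral projection of $H$. The self-adjoint fibre-wise operator $K$ has no spectrum in
\[
G:=(-\delta,\delta)\setminus\{0\}\,,
\]
and $P_0$ is the projection onto its kernel. Up to terms of order $\eps$ we have $H=H_B+K$, and the two summands commute. So $\ue^{-\ui tH_B}\ue^{\ui tH}E$ is close to $\ue^{\ui tK}E$, and the band $\lambda$ is the part of this evolution with frequency near zero. To extract that part, take $f\in\mathscr{C}_0^\infty((-\delta,\delta))$ equal to one near zero, write $f(s)=\int\hat f(t)\ue^{\ui ts}\,\ud t$, and set
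\begin{equation}\label{eq:Qintro}
Q:=\int_\R\hat f(t)\,\ue^{-\ui tH_B}\ue^{\ui tH}E\,\ud t\ \approx\ f(K)E=P_0E\,.
\end{equation}
Taylor's formula expresses $[H,Q]$ by the same integral with $f$ replaced by $f',f'',\dots$. These functions are supported in $G$. For such filters the integral is smaller than every power of $\eps$, because the approximation in~\eqref{eq:Qintro} then gives zero and can be applied again to its own result. Hence $[H,Q]=\Oh(\eps^\infty)$.

A general bundle is treated by embedding $\Hs$ into the $L^2$-space of a product. The boundary causes no difficulty there, since $\ue^{\ui tH_B}$ does not act on the fibre variable.

\section{Main results}\label{sect:main}

The geometry and the operator are subject to Conditions~\ref{cond:geom} and~\ref{cond:H}, stated in Section~\ref{sect:geom}. The domain $D(H)$ carries the graph norm, and $\eps$ is always sufficiently small.

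\begin{thm}\label{thm:main}
Assume Conditions~\ref{cond:gap}--\ref{cond:H}. For every $\Lambda>0$ there is an orthogonal projection $P_\eps\in\Ls(\Hs)\cap\Ls(D(H))$ such that
\[
\norm{[H,P_\eps]\varrho(H)}_{\Ls(\Hs)}=\Oh(\eps^{N+1})
\]
for all $N\in\N$ and all Borel functions $\varrho\colon\R\to[0,1]$ supported in $(-\infty,\Lambda]$. Moreover, $P_\eps-P_0=\Oh(\eps)$ in $\Ls(\Hs,D(H))$, hence in $\Ls(\Hs)$ and in $\Ls(D(H))$, and there is a unitary $U_\eps$ on $\Hs$ with $U_\eps P_0=P_\eps U_\eps$.
\end{thm}

This is \cite[Theorem~2.1]{LT} with two small improvements: $P_\eps$ does not depend on $N$, and $P_\eps-P_0$ is estimated in a stronger norm. As in~\cite{LT}, Duhamel's formula then gives $\norm{[\ue^{-\ui tH},P_\eps]\varrho(H)}\leq C_N\eps^{N+1}\abs{t}$.

One hypothesis needs a comment. Condition~3 of~\cite{LT} asks that $H_1$ be uniformly bounded between $\eps$-scaled Sobolev spaces. The proof in~\cite{LT} relies, in its Lemma~3.16, on uniform bounds for the unscaled derivatives of the coefficients of $H_1$. Our Condition~\ref{cond:H} states these bounds. The distinction matters, because the literal wording admits coefficients oscillating on the scale $\eps$, and for these the theorem is false (Example~\ref{ex:counter}). Our proof covers oscillations on every larger scale $\eps^\gamma$, $\gamma<1$ (Proposition~\ref{prop:gamma}).

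The closest earlier works are~\cite{LT} and its extension to vector bundles by Haag and Lampart~\cite{HL}, which also improves the central recursive lemma. Both correct $P_0$ order by order. This scheme goes back to Nenciu~\cite{Nen} and to its pseudodifferential versions~\cite{MS02,NS,PST}. It is also the basis of the recent treatments~\cite{BFRV,CPT} of magnetic problems.

In~\cite{LT} the scheme requires two doubly filtered algebras of differential operators with operator-valued coefficients, which must be shown to contain $P_0$ and the reduced resolvent. An induction then removes the projection defect and the commutator defect in each of four blocks. Finally, a lemma derived from the Helffer--Sj\"ostrand formula controls a special class of energy cut-offs. None of these steps occurs below. We never solve a commutator equation or use the reduced resolvent, and the energy cut-off is a sharp spectral projection. On the other hand, our argument does not produce the coefficients of the expansion of $P_\eps$, for which the recursion remains the natural tool.

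Several of the ideas we use are known. That adiabatic decoupling reflects a separation of the bands in phase space is the point of view of Sj\"ostrand~\cite{Sj} and Martinez~\cite{Ma}, see also~\cite{MNS}. Proposition~\ref{prop:gap} is an elementary form of the corresponding microlocal elliptic estimate. Integrals of an evolution against a filter adapted to a gap are familiar from quasi-adiabatic continuation~\cite{HW,BMNS}, and~\eqref{eq:Qintro} is a double operator integral in the sense of~\cite{BS}. Patching local fibre-wise unitaries with a partition of unity is also the starting point of the twisted calculus of Martinez and Sordoni~\cite{MS09}. The last step follows~\cite{LT} in passing to a Riesz projection and using the Sz.-Nagy unitary, and it contains an estimate of Davis--Kahan type~\cite{DK}. What appears to be new is the use of~\eqref{eq:Qintro} as the definition of the super-adiabatic projection, and the resulting proof.

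\section{Adiabatic theory by frequency filtering}

\subsection{Bounded geometry and Sobolev spaces}\label{sect:geom}

The geometric assumptions are those of~\cite{LT}.

\begin{cond}\label{cond:geom}
The fibre $F$ is compact, and $(B,g_B)$ is complete and of bounded geometry. There is a metric $g_0$ on $F$ with the following property. Over each ball $U\subset B$ of radius below the injectivity radius there is a trivialisation $\Phi\colon(\pi^{-1}U,g)\to(U\times F,g_B\times g_0)$ such that the differentials of $\Phi$ and $\Phi^{-1}$ are bounded with all covariant derivatives, uniformly in $U$.
\end{cond}

Cover $B$ by balls $U_\nu$ of a fixed small radius, each meeting a bounded number of the others. Choose real functions $\chi_\nu$, supported in the concentric balls of half the radius, with $\sum_\nu\chi_\nu^2=1$ and with all derivatives bounded in normal coordinates $x$ on $U_\nu$ (see~\cite[Appendix~1]{Sh}). Fix trivialisations $\Phi_\nu$ and a finite atlas of $F$, with coordinates $y$. From now on, all bounds are uniform in $\nu$ and $\eps$. If $\rho_\nu(x,\cdot)^2$ denotes the density of the volume measure of $F_x$ with respect to that of $g_0$, then
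\[
T_\nu\colon L^2(\pi^{-1}U_\nu)\to L^2(U_\nu\times F)\,,\qquad T_\nu\psi:=\rho_\nu\cdot(\psi\circ\Phi_\nu^{-1})
\]
is unitary, also on each fibre.

Let $\Diff^m$ be the class of operators that in these charts have the form
\begin{equation}\label{eq:Diff}
\sum_{\abs{\alpha}+\abs{\beta}\leq m}c_{\alpha\beta}(x,y,\eps)\,(\eps\partial_x)^\alpha\partial_y^\beta\,,
\end{equation}
with coefficients that are bounded with all their derivatives in $x$ and $y$. A change of chart turns $\partial_y$ into a combination of the $\partial_{y'}$, and $\eps\partial_x$ into a combination of the $\eps\partial_{x'}$ and $\eps\partial_{y'}$. So $\Diff:=\bigcup_m\Diff^m$ is an algebra that does not depend on the chart and is preserved by conjugation with $T_\nu$.

\begin{cond}\label{cond:H}
The potential $V$ is real and belongs to $\Diff^0$. The operator $H_1$ belongs to $\Diff^2$ and is symmetric on the Dirichlet domain $D(H)$ defined below.
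\end{cond}

The horizontal lift of $\partial_{x_i}$ differs from $\partial_{x_i}$ by a vertical field with bounded coefficients. Therefore
\begin{equation}\label{eq:local}
T_\nu(-\eps^2\Delta_h+\eps H_1)T_\nu^{-1}+\eps^2\Delta_B\ \in\ \eps\,\Diff^2\,.
\end{equation}

As in~\cite{LT}, up to uniform equivalence, the Sobolev spaces $W^m=W^m_\eps(M)$ are given by the norms
\[
\norm{\psi}_m^2:=\sum_\nu\sum_{\abs{\alpha}+k\leq m}\int_{U_\nu}\norm{(\eps\partial_x)^\alpha T_\nu\chi_\nu\psi}^2_{W^k(F)}\,\ud x\,,
\]
and $D(H):=\{\psi\in W^2:\psi|_{\partial M}=0\}$. We need two standard estimates:
\begin{align}
\norm{\psi}_m^2&\leq C_m\norm{\psi}_0\norm{\psi}_{2m}&&\text{for }\psi\in W^{2m},\label{eq:interp}\\
\norm{\psi}_{m+2}&\leq C_m\big(\norm{H\psi}_m+\norm{\psi}_0\big)&&\text{for }\psi\in D(H)\text{ with }H\psi\in W^m.\label{eq:ell}
\end{align}
To see that the constants are uniform, pass to the coordinates $(x/\eps,y)$. The norms become the usual Sobolev norms, up to a common factor. The operator $H$ becomes uniformly elliptic, with real principal part and coefficients bounded with all derivatives. Then~\eqref{eq:interp} is the usual interpolation inequality~\cite[Theorem~5.2]{AF}, summed over the charts using Cauchy--Schwarz. Likewise,~\eqref{eq:ell} is the classical interior and boundary estimate~\cite[Section~6.3]{Ev} on boxes of unit size, squared and summed.

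The same estimate for $\Delta_{g_\eps}$ and the Kato--Rellich theorem show that $H$ is self-adjoint on $D(H)$ and uniformly bounded below. Its graph norm is equivalent to $\norm{\cdot}_2$. After adding a constant to $V$ and to $\Lambda$ we may assume $H\geq0$, and we put
\[
E:=1_{[0,2\Lambda]}(H)\,.
\]

It is convenient not to count derivatives. Let $W^\infty:=\bigcap_mW^m$. For a linear map $A$ between spaces of this type we write $A=\Oi(c)$ if for every $m$ there are $m'$ and $C$, independent of $\eps$ and of the time $t$, such that
\[
\norm{A\psi}_m\leq C\,c\,\norm{\psi}_{m'}\,.
\]
Such bounds multiply under composition, and the elements of $\Diff$ are $\Oi(1)$. Iterating~\eqref{eq:ell} gives $\norm{E\psi}_m\leq C_m\norm{\psi}_\Hs$. Hence, for $A=AE$, the statement $A=\Oi(c)$ means that $A=\Oh(c)$ in $\Ls(\Hs,W^m)$ for every $m$.

\subsection{The adiabatic projection}

All that we need to know about the band follows from ordinary perturbation theory.

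\begin{lem}\label{lem:P0}
The function $\lambda$ is bounded with all its derivatives, $P_0=\Oh(1)$ in $\Ls(D(H))$, and $[H,P_0]=\Oh(\eps)$ in $\Ls(D(H),\Hs)$.
\end{lem}

\begin{proof}
Conjugation with $T_\nu$ turns $H_F$ and $P_0$ into families $h(x)$ and $p(x)$ of operators on $L^2(F)$. The $h(x)$ are uniformly elliptic and self-adjoint on the fixed domain $\mathscr{D}=W^2(F)\cap W^1_0(F)$, and $x\mapsto h(x)\in\Ls(\mathscr{D},L^2(F))$ is bounded with all derivatives.

Let $\Gamma$ be the circle with diameter $[f_-(x_0),f_+(x_0)]$. For $x$ near $x_0$ it encloses only the eigenvalue $\lambda(x)$ and has distance at least $\delta/2$ from $\sigma(h(x))$. Thus $p(x)=\frac{1}{2\pi\ui}\oint_\Gamma(z-h(x))^{-1}\ud z$. Differentiating at $x_0$ shows that $x\mapsto p(x)\in\Ls(L^2(F),\mathscr{D})$ is bounded with all derivatives. So is $\lambda$, because near $x_0$ it equals $\langle\phi,hp\phi\rangle/\langle\phi,p\phi\rangle$ for a unit vector $\phi$ in the range of $p(x_0)$.

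By the Leibniz rule, $p$ is bounded on $W^2$, its values vanish on the boundary, and $[\eps^2\Delta_B,p]=\Oh(\eps)$ from $W^2$ to $L^2$. Since $P_0$ commutes with $H_F$ and with the $\chi_\nu$, the remaining claims follow from~\eqref{eq:local} by summing over $\nu$.
\end{proof}

\subsection{Embedding into a trivial bundle}

Let $\tilde M$ be the disjoint union of copies of $B\times F$, one for each $\nu$, and let $\tilde\Hs:=\bigoplus_\nu L^2(B\times F)$. The Sobolev norms on $\tilde M$ are the $\ell^2$-sums of those on $B\times F$, so they also satisfy~\eqref{eq:interp}. Define the isometry
\[
J\colon\Hs\to\tilde\Hs\,,\qquad J\psi:=(T_\nu\chi_\nu\psi)_\nu\,,\qquad J^*v=\sum_\nu\chi_\nu T_\nu^{-1}v_\nu\,.
\]
Let $H_B=-\eps^2\Delta_B+\lambda$ act on the base variable of each copy, and put $\tilde K:=JKJ^*$. The operator $\tilde K$ is unitarily equivalent to $K\oplus0$, so it is self-adjoint and has no spectrum in $G$. Its domain contains all elements of $W^\infty(\tilde M)$ that vanish on the boundary. In the next lemma $H$ and $K$ are regarded as differential expressions on $W^\infty$.

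\begin{lem}\label{lem:lift}
\leavevmode
\begin{enumerate}
\item[1)] The operators $J$, $J^*$ and $\ue^{\ui tH_B}$ are $\Oi(1)$ and preserve the Dirichlet condition.
\item[2)] There is an operator $L$ on $W^\infty(\tilde M)$ such that $\tilde H:=H_B+L$ satisfies $\tilde HJ=JH$ and $J^*\tilde H=HJ^*$, and
\[
L-\tilde K=\Oi(\eps)\,,\qquad L_k:=\ad_{H_B}^kL=\Oi(\eps^k)\quad\text{for all }k\geq0\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
1) For $J$ and $J^*$ this follows from the bounds on the charts and the finite multiplicity of the cover. Now let $\mathfrak h:=\bigoplus_\nu W^{2m}(F)$. The estimate~\eqref{eq:ell} for $H_B$ on $B$, the case in which the fibre is a point, gives
\[
\norm{v}_{2m}\leq C\norm{(H_B+\ui)^mv}_{L^2(B)\otimes\mathfrak h}\leq C'\norm{v}_{4m}\,.
\]
The group $\ue^{\ui tH_B}$ acts on the factor $L^2(B)$ only. It therefore preserves both the middle norm and the condition of vanishing on $\partial F$.

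2) Let $\mathcal M$ be the class of operator matrices $(T_\nu A_{\nu\mu}T_\mu^{-1})_{\nu,\mu}$, where the $A_{\nu\mu}$ belong to some $\Diff^m$, uniformly in $\nu$ and $\mu$, and are supported over $\supp\chi_\nu\cap\supp\chi_\mu$. Each row and column has a bounded number of non-zero entries. So $\mathcal M$ is an algebra of operators that are $\Oi(1)$, and it is stable under multiplication by $H_B$. For $A\in\Diff$ it contains $JAJ^*$, whose entries are $A_{\nu\mu}=\chi_\nu A\chi_\mu$. In particular it contains the projection $\Pi:=JJ^*$.

Put $H_\nu:=T_\nu^{-1}H_BT_\nu$, and write $\equiv$ for equality modulo $\eps\,\Diff$. By~\eqref{eq:local} we have $H_\nu\equiv H-K$ over $U_\nu$. Moreover, $[H_\nu,A]\equiv0$ for every $A\in\Diff$. Indeed, $H_B$ is built from the $\eps\partial_{x_i}$ and functions of $x$, and each of these commutes with~\eqref{eq:Diff} modulo $\eps\,\Diff$. It follows that
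\[
H_\nu A_{\nu\mu}-A_{\nu\mu}H_\mu\equiv0\,,\qquad \chi_\nu(H-K)\chi_\mu\equiv H_\nu\chi_\nu\chi_\mu\,.
\]
In terms of matrices this says
\begin{equation}\label{eq:M}
[H_B,\mathcal M]\subset\eps\mathcal M\,,\qquad JHJ^*-\tilde K-H_B\Pi\in\eps\mathcal M\,.
\end{equation}
Define $\tilde H:=JHJ^*+(1-\Pi)H_B(1-\Pi)$. The two intertwining relations hold because $J^*J=1$. Furthermore,
\[
L=\tilde H-H_B=JHJ^*-H_B\Pi+\Pi[H_B,\Pi]\in\mathcal M\,,
\]
and both estimates follow from~\eqref{eq:M}.
\end{proof}

By part 1), $t\mapsto\ue^{\ui tH_B}v$ is smooth in $W^\infty$ for $v\in W^\infty$. The $n$-th derivative of $L(t):=\ue^{-\ui tH_B}L\ue^{\ui tH_B}$ is $(-\ui)^n\ue^{-\ui tH_B}L_n\ue^{\ui tH_B}$, so Taylor's formula gives
\begin{equation}\label{eq:taylor}
L(t)=\sum_{k=0}^{n-1}\frac{(-\ui t)^k}{k!}L_k+\Oi(\eps^n\abs{t}^n)\,.
\end{equation}

\subsection{Filters and super-adiabatic projections}\label{sect:filter}

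Consider maps $Z\colon\Hs\to W^\infty(\tilde M)$ with $Z=ZE$ and $Z=\Oi(1)$. For $\varphi\in\mathscr{C}_0^\infty(\R)$, written as $\varphi(s)=\int\hat\varphi(t)\ue^{\ui ts}\,\ud t$, define
\[
Z(t):=\ue^{-\ui tH_B}Z\ue^{\ui tH}\,,\qquad Z_\varphi:=\int_\R\hat\varphi(t)Z(t)\,\ud t\,,\qquad\Theta(Z):=ZH-\tilde HZ\,.
\]
These are maps of the same kind. The integral converges on each vector in every Sobolev norm, since $\hat\varphi$ decays rapidly. If the values of $Z$ vanish on the boundary, then so do those of $Z(t)$ and $Z_\varphi$. The group property gives $(Z_\varphi)_\theta=Z_{\varphi\theta}$, and inserting $ZH=\Theta(Z)+(H_B+L)Z$ gives
\begin{equation}\label{eq:key}
-\ui\tfrac{\ud}{\ud t}Z(t)=Z(t)H-H_BZ(t)=L(t)Z(t)+\Theta(Z)(t)\,.
\end{equation}
We apply this to
\[
X:=JE\,,
\]
whose values vanish on the boundary and which satisfies $\Theta(X)=0$.

\begin{lem}\label{lem:filter}
Let $\varphi\in\mathscr{C}_0^\infty(\R)$.
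\begin{enumerate}
\item[1)] For every $n\geq1$,
\[
\Theta(X_\varphi)=\sum_{k=1}^{n-1}\frac{(-1)^k}{k!}L_kX_{\varphi^{(k)}}+\Oi(\eps^n)\,.
\]
\item[2)] Suppose that the values of $Z$ vanish on the boundary, and that $Z=\Oi(\eps^s)$ and $\Theta(Z)=\Oi(\eps^{s+1})$ for some $s\geq0$. Then
\[
\norm{Z_\varphi-\varphi(\tilde K)Z}_{\Ls(\Hs,\tilde\Hs)}=\Oh(\eps^{s+1})\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
1) Equation~\eqref{eq:key} gives $X(t)H-\tilde HX(t)=(L(t)-L)X(t)$. Insert~\eqref{eq:taylor}, integrate against $\hat\varphi$, and use $(\ui t)^k\hat\varphi(t)=\widehat{\varphi^{(k)}}(t)$.

2) By Lemma~\ref{lem:lift} and~\eqref{eq:taylor} we have $L(t)=\tilde K+\Oi\big(\eps(1+\abs{t})\big)$. So~\eqref{eq:key} becomes
\[
-\ui\tfrac{\ud}{\ud t}Z(t)=\tilde KZ(t)+\Oi\big(\eps^{s+1}(1+\abs{t})\big)\,.
\]
Since $Z(t)$ maps into the domain of $\tilde K$, Duhamel's formula yields
\[
\norm{Z(t)-\ue^{\ui t\tilde K}Z}_{\Ls(\Hs,\tilde\Hs)}\leq C\eps^{s+1}(\abs{t}+t^2)\,.
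\]
Integration against $\hat\varphi$ proves the claim.
\end{proof}

Together, the two statements show that frequencies in the gap are negligible.

\begin{prop}\label{prop:gap}
If $\varphi\in\mathscr{C}_0^\infty(G)$, then $X_\varphi=\Oi(\eps^s)$ for every $s\geq0$.
\end{prop}

\begin{proof}
The claim holds for $s=0$. Suppose that it holds for some $s$ and all $\varphi\in\mathscr{C}_0^\infty(G)$. The derivatives of $\varphi$ belong to the same class, so Lemma~\ref{lem:filter}.1) gives $\Theta(X_\varphi)=\Oi(\eps^{s+1})$. Choose $\theta\in\mathscr{C}_0^\infty(G)$ with $\theta\varphi=\varphi$. Then $(X_\varphi)_\theta=X_\varphi$ and $\theta(\tilde K)=0$, so Lemma~\ref{lem:filter}.2) gives $\norm{X_\varphi}_{\Ls(\Hs,\tilde\Hs)}=\Oh(\eps^{s+1})$. By~\eqref{eq:interp},
\[
\norm{X_\varphi\psi}_m^2\leq C\norm{X_\varphi\psi}_0\norm{X_\varphi\psi}_{2m}\leq C'\eps^{2s+1}\norm{\psi}_\Hs^2
\]
for every $m$. This is the claim for $s+\frac12$.
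\end{proof}

Now fix $f\in\mathscr{C}_0^\infty((-\delta,\delta))$ equal to one near zero, and define
\[
Q:=J^*X_f=\int_\R\hat f(t)\,J^*\ue^{-\ui tH_B}J\,\ue^{\ui tH}E\,\ud t\,.
\]
This operator maps $\Hs$ into $D(H)$ and satisfies $Q=QE$. In $\Ls(\Hs)$ we have
\begin{equation}\label{eq:Q}
[H,Q]=\Oh(\eps^\infty)\,,\qquad Q-P_0E=\Oh(\eps)\,,
\end{equation}
where $\Oh(\eps^\infty)$ means $\Oh(\eps^n)$ for every $n$. The first estimate follows from $[H,Q]=-J^*\Theta(X_f)$, Lemma~\ref{lem:filter}.1) and Proposition~\ref{prop:gap}, because $f^{(k)}\in\mathscr{C}_0^\infty(G)$ for $k\geq1$. The second is Lemma~\ref{lem:filter}.2) for $Z=X$ and $s=0$, because $J^*f(\tilde K)J=f(K)=P_0$.

\subsubsection{Proof of Theorem~\ref{thm:main}}

It remains to turn $Q$ into an orthogonal projection. Only~\eqref{eq:Q} and Lemma~\ref{lem:P0} are used.

\medskip\noindent\textit{A self-adjoint version of $Q$.}
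Let $A:=Q-P_0E$. Then $A=AE$ and
\[
HA=AH+[H,Q]-[H,P_0]E\,,
\]
so $A=\Oh(\eps)$ in $\Ls(\Hs,D(H))$. The same is true of $A^*=EA^*$. The self-adjoint operator
\[
S:=P_0+A+A^*-\tfrac12E(A+A^*)E
\]
therefore satisfies $S-P_0=\Oh(\eps)$ in $\Ls(\Hs,D(H))$. Moreover, $SE=Q+\frac12E(Q^*-Q)E$, where $[H,EQE]=E[H,Q]$ and $[H,EQ^*E]=-(E[H,Q])^*$. Hence
\begin{equation}\label{eq:S}
\norm{[H,S]E}_{\Ls(\Hs)}=\Oh(\eps^\infty)\,,\qquad\norm{[H,S]}_{\Ls(D(H),\Hs)}=\Oh(\eps)\,.
\end{equation}

\medskip\noindent\textit{The projection and the unitary.}
For $\abs{z-1}=\frac12$, the resolvent $R_0:=(z-P_0)^{-1}=(z-1)^{-1}P_0+z^{-1}(1-P_0)$ is uniformly bounded on $\Hs$ and on $D(H)$. By a Neumann series, so is $R:=(z-S)^{-1}$. Let
\[
P_\eps:=\frac{1}{2\pi\ui}\oint_{\abs{z-1}=1/2}(z-S)^{-1}\,\ud z\,.
\]
This is a spectral projection of $S$, hence orthogonal, and it is bounded on $D(H)$. The identity $R-R_0=R(S-P_0)R_0$ gives $P_\eps-P_0=\Oh(\eps)$ in $\Ls(\Hs,D(H))$. In particular $\norm{P_\eps-P_0}<1$. Under this condition the Sz.-Nagy operator
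\[
U_\eps:=\big(P_\eps P_0+(1-P_\eps)(1-P_0)\big)\big(1-(P_\eps-P_0)^2\big)^{-1/2}
\]
is unitary and satisfies $U_\eps P_0=P_\eps U_\eps$, see~\cite[Sections~I.4.6 and~I.6.8]{Ka}.

\medskip\noindent\textit{The commutator.}
Let $E_0:=1_{[0,\Lambda]}(H)$ and put
\[
c:=\norm{[H,R]E_0}<\infty\,,\qquad Y:=(1-E)RE_0\,.
\]
The operator $Y$ maps energies at most $\Lambda$ to energies above $2\Lambda$, so $\norm{YH}\leq\Lambda\norm{Y}\leq\frac12\norm{HY}$. Since $HY-YH=(1-E)[H,R]E_0$, we obtain $\norm{HY}\leq2c$ and $\norm{Y}\leq c/\Lambda$. Now
\[
[H,R]E_0=R[H,S]RE_0=R[H,S]ERE_0+R[H,S]Y\,,
\]
and~\eqref{eq:S} gives $c\leq C_N\eps^{N+1}+C\eps c$, with $C$ independent of $N$. For small $\eps$ the last term can be absorbed, so $c=\Oh(\eps^{N+1})$ uniformly in $z$. Integrating over $z$ and using $\varrho(H)=E_0\varrho(H)$ completes the proof.\qed

\section{Rapidly varying perturbations}

This section is not needed for the proof above. It determines how fast the coefficients of $H_1$ may vary along the base. We first show that uniform boundedness of $H_1\colon W^{m+2}_\eps\to W^m_\eps$ for all $m$ does not suffice for the theorem.

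\begin{exm}\label{ex:counter}
Let $B=F=\R/2\pi\mathbb{Z}$ with the flat metric, $M=B\times F$, $V=0$ and $\lambda=0$. For $1/\eps\in\N$ take
\[
H=-\eps^2\partial_x^2-\partial_y^2+\eps H_1\,,\qquad H_1=2\cos(x/\eps-y)\,,
\]
and let $H_1=0$ for all other $\eps$. Conditions~\ref{cond:gap} and~\ref{cond:geom} hold, and $H_1$ is symmetric and uniformly bounded on every $W^m_\eps$. For $1/\eps\in\N$, the unit vectors $u=\ue^{\ui x/\eps}/2\pi$ and $v=\ue^{\ui y}/2\pi$ satisfy
\[
P_0u=u\,,\quad P_0v=0\,,\quad(H-1)u=\eps H_1u\,,\quad(H-1)v=\eps H_1v\,,\quad\langle H_1v,u\rangle=1\,.
\]
Let $w:=1_{(-\infty,2]}(H)u$. By the spectral theorem, $\norm{w-u}$ and $\norm{(H-1)w}$ are at most $\norm{(H-1)u}\leq2\eps$. If $P$ is any orthogonal projection with $P-P_0=\Oh(\eps)$ in $\Ls(D(H))$, then $Pw=u+\Oh(\eps)$ and $Pv=\Oh(\eps)$. Hence
\[
\langle v,[H,P]w\rangle=\eps\langle H_1v,Pw\rangle-\langle Pv,(H-1)w\rangle=\eps+\Oh(\eps^2)\,.
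\]
So no such projection satisfies the commutator estimate for $\Lambda=2$ and $N=1$.
\end{exm}

The scale $\eps$ in this example is the critical one.

\begin{prop}\label{prop:gamma}
Let $0\leq\gamma<1$. Theorem~\ref{thm:main} remains true if the coefficients $c$ of $H_1$ in~\eqref{eq:Diff} only satisfy $\abs{\partial_x^\alpha\partial_y^\beta c}\leq C_{\alpha\beta}\,\eps^{-\gamma\abs{\alpha}}$.
\end{prop}

\begin{proof}
The estimate~\eqref{eq:ell} and Lemma~\ref{lem:P0} need only bounds on $(\eps\partial_x)^\alpha\partial_y^\beta c$. In Lemma~\ref{lem:lift} we have $L=L^0+\eps JH_1J^*$, where $L^0$ is the operator obtained for $H_1=0$. Matrices with coefficients of the wider class are still $\Oi(1)$, and the argument for~\eqref{eq:M} shows that a commutator with $H_B$ preserves this class and gains a factor $\eps^{1-\gamma}$. Thus
\[
L-\tilde K=\Oi(\eps)\,,\qquad L_k=\Oi\big(\eps^k+\eps^{1+k(1-\gamma)}\big)\,.
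\]
In particular $L_k=\Oi(\eps)$ for all $k\geq1$, and the order in $\eps$ of the remainder in~\eqref{eq:taylor} tends to infinity with $n$. Section~\ref{sect:filter} uses no other estimates on $L$.
\end{proof}

\end{document}
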